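\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[The cardinality of almost discretely Lindel\"of spaces]
{A short proof that almost discretely Lindel\"of $T_3$ spaces
have cardinality at most $2^{\chi}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Suppose that each discrete subset of a $T_3$ space $X$ lies in some
Lindel\"of subspace. Juh\'asz, Soukup and Szentmikl\'ossy proved that
then $|X|\le 2^{\chi(X)}$. We give a short proof of this by pressing down
along a single left separated sequence. It needs no elementary submodels,
and no estimate for the hereditary Lindel\"of number or for the
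pseudocharacter of closed sets. The same argument gives the extension
to Urysohn spaces due to Bella and Spadaro.
\end{abstract}

\bigskip

The purpose of this note is to simplify the proof of Theorem 4 of
\cite{JSS}, the result in the title, which answered a question of
\cite{JTW} for $T_3$ spaces.

A space is \emph{almost discretely Lindel\"of} if each of its discrete
subspaces is contained in a Lindel\"of subspace. As in \cite{J}, the
$T_3$ property includes $T_1$, and the character $\chi(X)$ is the least
infinite cardinal $\kappa$ such that every point of $X$ has a local base
of size at most $\kappa$. Note that any point of $\overline A$ is in
the closure of at most $\chi(X)$ points of $A$.

Throughout, $\kappa$ is an infinite cardinal and
$$\lambda=(2^\kappa)^+,\qquad E=\{\delta<\lambda:\cf\delta=\kappa^+\}.$$
Since $\kappa^+<\lambda$, the set $E$ is stationary in $\lambda$.

We quote two classical results. Fodor's pressing down lemma \cite{F} says
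that if $S\subset\lambda$ is stationary and $\gamma(\delta)<\delta$ for all
$\delta\in S$, then $\gamma(\delta)$ is constant on a stationary set.
Arhangel'skii's theorem \cite{A} says that $|L|\le 2^{\chi(L)}$ for every
Lindel\"of $T_2$ space $L$. The latter is only a convenience, and we show
after the main proof how to do without it.

We begin with a well-known form of the Erd\H{o}s--Rado relation
$\lambda\to(\lambda,\kappa^+)^2$, see \cite{ER} and \cite{EHMR}, together
with its standard proof. A set of vertices of a graph is a \emph{clique}
if any two of its members are joined, and is \emph{independent} if no two are.

\begin{proposition}\label{pr:graph}
If all cliques of a graph on $\lambda$ have size at most $\kappa$, then
the graph has a stationary independent set $S\subset E$.
\end{proposition}

\begin{proof}
For $\delta\in E$ choose $A_\delta\subset\delta$ maximal such that
$A_\delta\cup\{\delta\}$ is a clique. As $|A_\delta|\le\kappa$, the set
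$A_\delta$ is bounded in $\delta$. By Fodor's lemma there is a
$\gamma<\lambda$ with $A_\delta\subset\gamma$ for stationarily many
$\delta$. But $\gamma$ has at most $(2^\kappa)^\kappa<\lambda$ subsets of
size $\le\kappa$, so $A_\delta$ takes a constant value $A$ on a stationary
set $S\subset E$. If two members $\delta<\varepsilon$ of $S$ were joined,
then $A\cup\{\delta,\varepsilon\}$ would be a clique, contrary to the
maximality of $A_\varepsilon$.
\end{proof}

The following estimate is also standard, see 2.5 of \cite{J}.

\begin{lemma}\label{lm:closure}
If $X$ is $T_2$, $\chi(X)\le\kappa$, and $A\subset X$ has size at most
$2^\kappa$, then $|\overline A|\le 2^\kappa$.
\end{lemma}

\begin{proof}
Fix an open local base $\{V^x_i:i<\kappa\}$ at each point $x$. For
$x\in\overline A$ and $i,j<\kappa$ pick $f_x(i,j)\in A\cap V^x_i\cap V^x_j$.
If $x\ne y$ are in $\overline A$, then $V^x_i\cap V^y_j=\emptyset$ for some
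$i,j$, and so $f_x(i,j)\ne f_y(i,j)$. Hence
$|\overline A|\le|A^{\kappa\times\kappa}|\le 2^\kappa$.
\end{proof}

Here is the main theorem.

\begin{theorem}[\cite{JSS}]\label{tm:main}
If $X$ is an almost discretely Lindel\"of $T_3$ space, then
$|X|\le 2^{\chi(X)}$.
\end{theorem}

\begin{proof}
Let $\kappa=\chi(X)$ and suppose that $|X|>2^\kappa$. By
Lemma \ref{lm:closure} we can recursively pick, for $\xi<\lambda$, a point
$x_\xi$ outside $F_\xi=\overline{\{x_\eta:\eta<\xi\}}$. By regularity there
are open sets $U_\xi$ with
\begin{equation}\label{eq:U}
x_\xi\in U_\xi\quad\text{and}\quad\overline{U_\xi}\cap F_\xi=\emptyset .
\end{equation}
Define a graph on $\lambda$ by joining $\eta<\xi$ exactly when
$x_\xi\in U_\eta$.

We claim that all cliques have size at most $\kappa$. If not, take a clique
$C$ of order type $\kappa^+$ and put $D=\{x_\xi:\xi\in C\}$. If $\xi'$ is the
successor of $\xi$ in $C$, then $U_\xi\setminus\overline{U_{\xi'}}$ meets $D$
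precisely in $x_\xi$. So $D$ is discrete and lies in a Lindel\"of subspace
$L$. Each point of $\overline D$ is in the closure of at most $\kappa$ points
of $D$, hence in $F_\xi$ for some $\xi\in C$. By \eqref{eq:U}, the open sets
$X\setminus\overline{U_\xi}$ with $\xi\in C$ therefore cover the Lindel\"of
set $L\cap\overline D$, and so countably many of them cover $D$. But if
$\zeta\in C$ is above their indices, then $x_\zeta$ belongs to none of them,
because $C$ is a clique. This proves the claim.

Proposition \ref{pr:graph} now gives a stationary independent set
$S\subset E$. For $\delta\in S$, the set $U_\delta$ contains no
$x_\varepsilon$ with $\varepsilon<\delta$, by \eqref{eq:U}, and no
$x_\varepsilon$ with $\delta<\varepsilon\in S$, by independence. Thus
$\{x_\delta:\delta\in S\}$ is a discrete set of size $(2^\kappa)^+$.
It lies in a Lindel\"of subspace, contradicting Arhangel'skii's theorem.
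\end{proof}

To avoid Arhangel'skii's theorem, replace the last sentence by the usual
closing off argument, in pressing down form. Let
$L\supset\{x_\delta:\delta\in S\}$ be Lindel\"of. With the local bases of
Lemma \ref{lm:closure}, put
$\mathcal B_\gamma=\{V^y_i:y\in F_\gamma,\ i<\kappa\}$ for $\gamma<\lambda$.
These families increase and have size at most $2^\kappa$. If $\delta\in S$,
then $\cf\delta=\kappa^+$, so $F_\delta=\bigcup_{\gamma<\delta}F_\gamma$.
As $L\cap F_\delta$ is Lindel\"of and omits $x_\delta$, there are
$\gamma(\delta)<\delta$ and a countable
$\mathcal V_\delta\subset\mathcal B_{\gamma(\delta)}$ that covers
$L\cap F_\delta$ but not $x_\delta$. By Fodor's lemma, $\gamma(\delta)$ has
the same value $\gamma$ for $\lambda$ many $\delta$. Since
$\mathcal B_\gamma$ has at most $2^\kappa$ countable subfamilies, we get
$\delta<\varepsilon$ in $S$ with $\mathcal V_\delta=\mathcal V_\varepsilon$.
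Then $x_\delta\in L\cap F_\varepsilon\subset\bigcup\mathcal V_\delta$,
a contradiction. So Fodor's lemma is the only result that has to be quoted.

Let us compare this with the earlier proofs. In \cite{JSS}, Shapirovskii's
refinement of Arhangel'skii's theorem is used to bound the closures of
discrete sets. This bounds the right separated subspaces, hence the
hereditary Lindel\"of number, and hence the pseudocharacter of closed sets.
That last bound is then used to build a long free sequence inside an
elementary submodel. A closely related construction occurs in Theorem 3.11
of \cite{S}, and \cite{BS} takes the same route with $\theta$-closures.
In our proof the sets $U_\xi$ are chosen once, at the start, and
Proposition \ref{pr:graph} replaces both the intermediate bounds and the
submodel.

The individual ingredients are classical; what we contribute is their
combination. Colouring a pair of points according to whether one lies in
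a chosen neighbourhood of the other goes back to Hajnal and Juh\'asz
\cite{HJ}. Our cliques index free sequences, and the proof of the claim
is the familiar reason why these are short, as in Lemma 3(ii) of \cite{JSS}.

The argument applies equally to \emph{Urysohn} spaces, in which distinct
points have neighbourhoods with disjoint closures.

\begin{theorem}[\cite{BS}]\label{tm:urysohn}
If $X$ is an almost discretely Lindel\"of Urysohn space, then
$|X|\le 2^{\chi(X)}$.
\end{theorem}

\begin{proof}
Let $\kappa=\chi(X)$. Write $\cl_\theta A$ for the set of points all of whose
neighbourhoods have closures meeting $A$. If $|A|\le 2^\kappa$, then
$|\cl_\theta A|\le 2^\kappa$, as was shown in \cite{BC}. Indeed, in the proof
of Lemma \ref{lm:closure} it suffices to pick
$f_x(i,j)\in A\cap\overline{V^x_i\cap V^x_j}$ for $x\in\cl_\theta A$, and to
separate $x\ne y$ by $\overline{V^x_i}\cap\overline{V^y_j}=\emptyset$.
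So if $|X|>2^\kappa$, we can pick each $x_\xi$ outside $\cl_\theta F_\xi$.
This yields open sets $U_\xi$ satisfying \eqref{eq:U}, which was the only
use of regularity in the proof of Theorem \ref{tm:main}.
\end{proof}

For $T_2$ spaces our method gives no way to obtain \eqref{eq:U}. The first
countable $T_2$ case was settled in \cite{BS} assuming
$2^{<\mathfrak c}=\mathfrak c$. Fernandes and Messias \cite{FM} recently
proved $|X|\le 2^{\chi(X)}$ in ZFC for $T_2$ spaces under a different
hypothesis: every set whose points have pairwise disjoint neighbourhoods
has Lindel\"of closure. As far as we know, the question of \cite{JTW} is
still unanswered in the following form.

\begin{problem}
Does ZFC prove that $|X|\le\mathfrak c$ for every first countable, almost
discretely Lindel\"of $T_2$ space $X$?
\end{problem}

\end{document}
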